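# A short proof that quasi-stationary distributions concentrate on attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure and Schreiber (2014) showed that, under large deviation assumptions, the quasi-stationary distributions of a randomly perturbed map with an absorbing set concentrate on the attractors lying outside that set. We give a short, self-contained proof that uses only one step of the Markov chain. It needs no estimates on paths or exit times and no comparison between two notions of chain recurrence. It also shows that the mass outside any neighborhood of the attractors is exponentially small. The companion theorem of Faure and Schreiber, which assumes no large deviation bounds, follows from the same lemmas and Bonferroni's inequality.

## 1. Introduction

A finite population eventually dies out, even when its deterministic model predicts coexistence. A large population, however, may first fluctuate near an attractor of that model for a very long time. Quasi-stationary distributions describe this regime, and one expects them to concentrate on the attractors as the population size grows. We give an elementary proof of the theorem of Faure and Schreiber (2014) that confirms this expectation.

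Let $M\subset\mathbb R^d$ be closed and let $F:M\to M$ be continuous with bounded image. Topological notions are relative to $M$, and $N^\delta(S)$ is the open $\delta$-neighborhood of $S$. For $\varepsilon>0$, let $X^\varepsilon$ be a Markov chain on $M$ with kernel $p^\varepsilon$, and put
$$\beta_\delta(\varepsilon)=\sup_{x\in M}p^\varepsilon\bigl(x,M\setminus N^\delta(F(x))\bigr).$$

**Standing Hypothesis 1.1.** For each $\delta>0$, $\beta_\delta(\varepsilon)\to0$ as $\varepsilon\to0$. The space $M$ is the disjoint union of a closed set $M_0$ and an open set $M_1$, with $F(M_0)\subset M_0$, $F(M_1)\subset M_1$ and $p^\varepsilon(x,M_1)=0$ for $x\in M_0$.

**Definition 1.2.** A *quasi-stationary distribution* (QSD) is a probability measure $\mu_\varepsilon$ carried by $M_1$ such that, for some $\lambda_\varepsilon\in(0,1)$,
$$\int p^\varepsilon(x,\Gamma)\,\mu_\varepsilon(dx)=\lambda_\varepsilon\mu_\varepsilon(\Gamma)\qquad\text{for all Borel }\Gamma\subset M_1.\tag{1}$$

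We suppose that a QSD is given for each $\varepsilon$. The weak\* limit points of $\mu_\varepsilon$ as $\varepsilon\to0$ are called *limiting measures*.

Without absorption, concentration of stationary distributions on attractors was established by Ruelle (1981), Freidlin and Wentzell (1984), Kifer (1988) and Benaïm (1998), among others. QSDs of one-dimensional maps were treated by Högnäs (1997), Klebaner, Lazar and Zeitouni (1998) and Ramanan and Zeitouni (1999).

The theorem in arbitrary dimension is due to Faure and Schreiber (2014), henceforth FS. They first prove a general result by decomposing long trajectories into visits to chain classes. To apply it, they identify two kinds of chain classes, prove a large deviation bound for paths, and estimate exit times, drawing on several results of Kifer (1988). Marmet (2013) and Budhiraja, Fraiman and Waterbury (2019) follow the same plan when the limiting dynamics is a flow.

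We study instead the set $Z$ of points having no neighborhood of exponentially small $\mu_\varepsilon$-mass. The one-step lower bound shows that $Z$ contains every point of $M_1$ reachable from it at zero cost. A balance of mass shows that every point of $Z$ is chain recurrent. Hence a class meeting $Z$ leads only to recurrent points, and such a class is an attractor.

Several ingredients have precedents.

- Puhalskii (2020) replaces hitting times by a balance of probability fluxes, for invariant measures of continuous-time processes under a local controllability assumption. Our inequality (9) is one half of the max-plus invariance equation used there.
- For nondegenerate diffusions, Mou, Qi, Shen and Yi (2025, Section 1.1) note that an attractor on which the rate function vanishes is chain transitive. This is close in spirit to Lemma 4.3.
- The compactness arguments and sublevel sets in Section 3.1 are variants of those of Conley (1978), Kifer (1988) and FS.
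- The arguments for the bound on $\lambda_\varepsilon$, for the mass near $M_0$ and for invariance are essentially those of FS (Lemma 3.9 and Proposition 3.11).

No result from these works is assumed below.

Section 2 states the two main theorems of FS. Sections 3.1 and 3.2 contain the lemmas common to both. The general theorem is proved in Section 3.3. The large deviation theorem, our principal concern, is proved in Section 4, independently of Section 3.3. Section 5 discusses the definition of a quasiattractor.

## 2. Statement of the main results

### 2.1. Chain recurrence and a general criterion

A compact set $A$ is an *attractor* if it has an open neighborhood $U$ such that $\bigcap_{n\ge1}F^n(U)=A$ and every open $V\supset A$ contains $F^n(U)$ for all large $n$. We write $\omega(x)$ for the set of limit points of the orbit of $x$. It is nonempty because $F$ is bounded.

A *cost function* is a map $\rho:M\times M\to[0,\infty]$ such that:

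1. $\rho$ is continuous on $M_1\times M$ and infinite on $M_0\times M_1$;
2. $\rho(x,y)=0$ exactly when $y=F(x)$;
3. $\inf\{\rho(x,y):\|y-F(x)\|>\delta\}>0$ for each $\delta>0$.

A *chain* is a sequence $(\xi_0,\dots,\xi_n)$ in $M$ with $n\ge1$. We consider two ways of assigning it a cost.

- The *$\rho$-cost* is $\sum_i\rho(\xi_i,\xi_{i+1})$, for a given cost function $\rho$.
- The *ap-cost* is $\max_i\rho(\xi_i,\xi_{i+1})$, for the particular cost function equal to $\|y-F(x)\|$ off $M_0\times M_1$. Chains of ap-cost less than $\delta$ are the absorption preserving (ap) $\delta$-pseudoorbits of Jacobs and Schreiber (2006).

In either case, let $B(x,y)$ be the infimum of the costs of chains from $x$ to $y$, and write $x\prec y$ if $B(x,y)=0$. This relation is transitive, and $x\prec F(x)$. A point $x$ is *recurrent* if $x\prec x$, and $\mathcal R$ denotes the set of recurrent points in $M_1$.

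The recurrent points split into *basic classes* under the relation "$x\prec y$ and $y\prec x$." Each class lies in $M_0$ or in $M_1$. A class $K$ is a *quasiattractor* if $x\in K$ and $x\prec y$ imply $y\in K$. This is the sense in which FS use maximality of a class (their Lemma 3.4 and Proposition 4.6); see Section 5.

**Hypothesis 2.1.** There are finitely many basic classes $K_1,\dots,K_v$ in $M_1$, and they are closed. The quasiattractors among them are $K_1,\dots,K_\ell$, with $\ell\ge1$. One of these, denoted $A$, satisfies $\mu_\varepsilon(U)>0$ for all $\varepsilon$ and all open $U\supset A$.

For the first theorem we use the ap-cost. For $j>\ell$, let $V_j\subset M_1$ be a Borel neighborhood of $K_j$ meeting no other class, and let $\tau_j^\varepsilon$ be the exit time of $X^\varepsilon$ from $V_j$. Call $\delta_0\ge\delta_1>0$ *admissible* if:

- **(a)** $N^{\delta_0}(F(U))\subset U$ for some open $U$ with $A\subset U\subset M_1$;
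- **(b)** for $j>\ell$, the set $V_j$ contains $N^{\delta_1}(K_j)$ and every ap $\delta_1$-pseudoorbit with both ends in $N^{\delta_1}(K_j)$.

We will see that all sufficiently small $\delta_0\ge\delta_1$ are admissible.

**Theorem 2.2** (FS, Theorem 2.4). *Assume Hypothesis 2.1 for the ap-cost, and let $\delta_0,\delta_1$ be admissible. Suppose there is a function $h\ge0$ such that, as $\varepsilon\to0$,*
$$h(\varepsilon)\beta_{\delta_1}(\varepsilon)\to0\quad\text{and}\quad\sup_{x\in V_j}\mathbb P_x[\tau^\varepsilon_j>h(\varepsilon)]\to0\quad(j>\ell).$$
*Then $\lambda_\varepsilon\ge1-\beta_{\delta_0}(\varepsilon)$, and every limiting measure $\mu$ satisfies $\mu(V_j)=0$ for $j>\ell$. If also*
$$\frac{\beta_{\delta_0}(\varepsilon)}{\inf_{x\in V_0}p^\varepsilon(x,M_0)}\to0$$
*for some neighborhood $V_0$ of $M_0$, then $\mu$ is supported by $K_1\cup\dots\cup K_\ell$, and these classes are attractors.*

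FS fix $\delta_0$ and $\delta_1$, and invoke the positivity of $\mu_\varepsilon$ near $A$, at the start of their proof (their Section 3.4). We have made these conditions part of the statement.

### 2.2. The large deviation theorem

A nonnegative quantity is *exponentially small* if, for some $c>0$, it is at most $e^{-c/\varepsilon}$ for all small $\varepsilon$.

**Hypothesis 2.3.** There is a cost function $\rho$ such that, for every open ball $O$ and every closed set $C$ in $M$,
$$\liminf_{\varepsilon\to0}\varepsilon\log p^\varepsilon(x,O)\ge-\inf_{y\in O}\rho(x,y),\tag{2}$$
$$\limsup_{\varepsilon\to0}\varepsilon\log p^\varepsilon(x,C)\le-\inf_{y\in C}\rho(x,y).\tag{3}$$
The first bound is uniform for $x$ in compact subsets of $M_1$, and the second is uniform for $x\in M$.

FS assume (2) pointwise for all open sets as well. Applied to $M_1$, this gives our requirement that $\rho=\infty$ on $M_0\times M_1$.

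**Hypothesis 2.4.** For each $c>0$, some open $V_0\supset M_0$ satisfies
$$\liminf_{\varepsilon\to0}\ \inf_{x\in V_0}\varepsilon\log p^\varepsilon(x,M_0)\ge-c.$$

**Theorem 2.5** (FS, Theorem 2.7, with a rate). *Assume Hypotheses 2.3 and 2.4, and Hypothesis 2.1 for the $\rho$-cost. Then $K_1,\dots,K_\ell$ are attractors and $1-\lambda_\varepsilon$ is exponentially small. Every limiting measure is $F$-invariant and supported by $\mathcal A=K_1\cup\dots\cup K_\ell$. Moreover, $\mu_\varepsilon(M\setminus O)$ is exponentially small for every open $O\supset\mathcal A$.*

**Remark 2.6.** The hypotheses constrain $\lambda_\varepsilon$ only for small $\varepsilon$. Along a sequence $\varepsilon_n\downarrow0$, which is the setting of the proof in FS, decreasing $c$ gives $\lambda_{\varepsilon_n}\ge1-e^{-c/\varepsilon_n}$ for every $n$.

## 3. Common lemmas and proof of Theorem 2.2

### 3.1. Chain recurrence

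This subsection applies to both costs. We use two immediate properties of a cost function:

- if $\rho(u_k,v_k)\to0$, then $\|v_k-F(u_k)\|\to0$;
- if $u_k\to u\in M_1$ and $v_k\to F(u)$, then $\rho(u_k,v_k)\to0$.

By the first, a chain of small enough cost lies, from its second point on, in the compact set $L=\overline{N^1(F(M))}$. In particular, closed basic classes are compact.

We also note that if $U$ is open, $F(U)\subset U$ and $D$ is compact, then
$$\omega(z)\cap U\ne\varnothing\ \text{ for all }z\in D\quad\Longrightarrow\quad F^n(D)\subset U\ \text{ for all large }n.\tag{4}$$
Indeed, the sets $F^{-n}(U)$ form an increasing open cover of $D$.

**Lemma 3.1.** *If $x_k\to x\in M_1$, $y_k\to y\in M_1$ and $B(x_k,y_k)\to0$, then $x\prec y$.*

*Proof.* Take chains from $x_k$ to $y_k$ with costs tending to zero. Their penultimate points $u_k$ are bounded, so along a subsequence $u_k\to u$, with $F(u)=y$. Then $u\in M_1$, so $\rho(u_k,y)\to0$. We may therefore replace the last point of each chain by $y$, and the costs still tend to zero. The second points $v_k$ of the new chains converge to $F(x)$. Hence $\rho(x,v_k)\to0$, and we may also replace the first point by $x$. ∎

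For $a\in M_1$ and $\eta>0$, put
$$U_\eta(a)=\{y\in M_1:B(a,y)<\eta\}.$$
This set contains $F(a)$ and is mapped into itself by $F$. It is open, because a chain of finite cost ending in $M_1$ lies entirely in $M_1$, where $\rho$ is continuous.

**Corollary 3.2.**

- **(a)** *$\omega(z)\cap M_1\subset\mathcal R$ for all $z\in M$.*
- **(b)** *$F(K)=K$ for every basic class $K\subset M_1$.*
- **(c)** *If a compact set $E\subset M_1$ contains no $y$ with $a\prec y$, then $E\cap\overline{U_\eta(a)}=\varnothing$ for small $\eta$.*

*Proof.* (a) If $F^{n_k}(z)\to w\in M_1$ with $n_k$ strictly increasing, apply the lemma to $x_k=F^{n_k}(z)$ and $y_k=x_{k+1}$.

(b) Let $x\in K$. Take chains from $x$ to $x$ with at least two steps and with costs tending to zero. Their second points converge to $F(x)$. Their penultimate points accumulate at some $u$ with $F(u)=x$, so $u\in M_1$. The lemma gives $F(x)\prec x$ and $x\prec u$. Since $u\prec x\prec F(x)$, both $u$ and $F(x)$ lie in $K$.

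(c) Otherwise the nested compact sets $E\cap\overline{U_{1/k}(a)}$ have a common point $y$, and the lemma gives $a\prec y$. ∎

The next lemma identifies the attractors. Every quasiattractor in $M_1$ satisfies its assumption on $a$.

**Lemma 3.3.** *Assume Hypothesis 2.1. Let $a$ belong to a basic class $K\subset M_1$, and suppose that every $y\in M_1$ with $a\prec y$ is recurrent. Then each neighborhood $W$ of $K$ contains all chains from $a$ of sufficiently small cost. Moreover, $K$ is a quasiattractor and an attractor.*

*Proof.* Since $F(K)=K$, we may shrink $W$ so that it is compact, $W\subset M_1$, and $W\cup F(W)$ meets no other class. Suppose that chains from $a$ with costs tending to zero leave $W$. Let their first exits be the steps from $u_k\in W$ to $v_k\notin W$. Along a subsequence, $u_k\to u\in W$ and $v_k\to F(u)\in M_1\setminus\operatorname{int}W$. By Lemma 3.1, $a\prec F(u)$. Hence $F(u)\in\mathcal R\cap F(W)=K$, which contradicts $K\subset\operatorname{int}W$.

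This proves the first assertion. As $W$ can be taken arbitrarily small, $a\prec y$ implies $y\in K$. So $K$ is a quasiattractor.

Choose $\eta$ with $U=U_\eta(a)\subset W$. For $z\in\overline U$, we have $\omega(z)\subset\mathcal R\cap\overline U=K$. Any open $V\supset K$ contains some $U_{\eta'}(a)$, and (4) gives $F^n(\overline U)\subset U_{\eta'}(a)\subset V$ for large $n$. Together with $F(K)=K$, this shows that $K$ is an attractor. ∎

### 3.2. Consequences of quasi-stationarity

Taking $\Gamma=M_1$ and $\Gamma=M_1\setminus L$ in (1) gives, for any Borel set $V$,
$$\mu_\varepsilon(V)\inf_{x\in V}p^\varepsilon(x,M_0)\le1-\lambda_\varepsilon,\qquad\lambda_\varepsilon\,\mu_\varepsilon(M\setminus L)\le\beta_1(\varepsilon).\tag{5}$$

**Lemma 3.4.**

**(a)** *Let $D$ be compact, let $U\subset M_1$ be open, and suppose $F^n(D)\subset U$ with $n\ge1$. Then there is $\delta>0$ such that, for all $\varepsilon$,*
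$$\lambda_\varepsilon^n\,\mu_\varepsilon(U)\ge(1-\beta_\delta(\varepsilon))^n\,\mu_\varepsilon(D).\tag{6}$$

**(b)** *If $\lambda_\varepsilon\to1$, every limiting measure is an $F$-invariant probability measure.*

*Proof.* (a) For $n=1$, choose $\delta$ with $N^\delta(F(D))\subset U$ and use (1). For $n>1$, choose a compact neighborhood $D'$ of $F(D)$ inside the open set $F^{-(n-1)}(U)\subset M_1$. Combine the case $n=1$ for $(D,\operatorname{int}D')$ with the case $n-1$ for $(D',U)$, keeping the smaller $\delta$.

(b) By (5), $\mu_\varepsilon(L)\to1$. So limiting measures are probability measures, and the convergence holds against all bounded continuous functions. Let $g$ be $1$-Lipschitz with $|g|\le1$. Comparing both integrals below with $\mathbb E_{\mu_\varepsilon}[g(X_1^\varepsilon)]$, we get
$$\Bigl|\int g\,d\mu_\varepsilon-\int g\circ F\,d\mu_\varepsilon\Bigr|\le2(1-\lambda_\varepsilon)+\delta+2\beta_\delta(\varepsilon).$$
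Let $\varepsilon\to0$ along the convergent sequence, and then let $\delta\to0$. ∎

### 3.3. Proof of Theorem 2.2

By Lemma 3.3, $K_1,\dots,K_\ell$ are attractors.

We first check that small constants are admissible. Fix $a\in A$. For small $\delta_0$, Lemma 3.3 shows that ap $\delta_0$-pseudoorbits from $a$ stay in $M_1$. Then $U=U_{\delta_0}(a)$ satisfies (a).

Next, let $W\subset V_j$ be a compact neighborhood of $K_j$. If (b) failed for arbitrarily small $\delta_1$, there would be chains leaving $W$ whose costs tend to zero and whose ends converge to points $x,y\in K_j$. Their first points outside $W$ would accumulate at some $w\in F(W)\setminus\operatorname{int}W$. Lemma 3.1 would give $x\prec w\prec y$, and so $w\in K_j$, a contradiction.

Now let $\delta_0,\delta_1$ be any admissible pair as in the theorem. By (a) and (1), $\lambda_\varepsilon\mu_\varepsilon(U)\ge(1-\beta_{\delta_0}(\varepsilon))\mu_\varepsilon(U)$. Since $\mu_\varepsilon(U)>0$, the bound on $\lambda_\varepsilon$ follows.

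Put $m=\lfloor h(\varepsilon)\rfloor+1$. Then $m\beta_{\delta_1}(\varepsilon)\to0$, and $\lambda_\varepsilon^m\to1$ because $\beta_{\delta_0}\le\beta_{\delta_1}$. Fix $j>\ell$, let $G=N^{\delta_1}(K_j)$, and consider the events $E_r=\{X^\varepsilon_{rm}\in G\}$. Since $M_0$ is absorbing, iterating (1) gives $\mathbb P_{\mu_\varepsilon}[E_r]=\lambda_\varepsilon^{rm}\mu_\varepsilon(G)$.

By (b), a trajectory from $G$ to $G$ either stays in $V_j$ or is not an ap $\delta_1$-pseudoorbit. So for fixed $r<s$, the Markov property gives
$$\mathbb P_{\mu_\varepsilon}[E_r\cap E_s]\le\sup_{x\in V_j}\mathbb P_x[\tau_j^\varepsilon>h(\varepsilon)]+(s-r)m\beta_{\delta_1}(\varepsilon)\to0.$$
For each fixed $k$, Bonferroni's inequality for $E_1,\dots,E_k$ now yields
$$k\,\lambda_\varepsilon^{km}\mu_\varepsilon(G)\le1+o(1).$$
Thus $\mu_\varepsilon(G)\to0$, and every limiting measure $\mu$ has $\mu(K_j)=0$.

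By Lemma 3.4(b), $\mu$ is invariant. Poincaré's recurrence theorem then says that $x\in\omega(x)$ for $\mu$-almost every $x$, so $\mu(M_1\setminus\mathcal R)=0$ by Corollary 3.2(a). Hence the restriction of $\mu$ to $M_1$ is carried by $K_1\cup\dots\cup K_\ell$, and $\mu(V_j)=0$ for $j>\ell$. Under the additional assumption, (5) gives $\mu_\varepsilon(\operatorname{int}V_0)\to0$, so $\mu(M_0)=0$. ∎

## 4. Sets of exponentially small mass and proof of Theorem 2.5

We now assume the hypotheses of Theorem 2.5 and use the $\rho$-cost. Call a Borel set $S$ *negligible* if $\mu_\varepsilon(S)$ is exponentially small. Define
$$I(x)=\sup_{O\ni x\text{ open}}\ \liminf_{\varepsilon\to0}\bigl(-\varepsilon\log\mu_\varepsilon(O)\bigr),\qquad Z=\{x\in M:I(x)=0\}.$$
Thus $Z$ is the closed set of points that have no negligible neighborhood.

The upper bound (3) is used only to see that
$$\beta_\delta(\varepsilon)\text{ is exponentially small for each }\delta>0.\tag{7}$$
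To check this, cover $F(M)$ by finitely many balls $N^{\delta/3}(z_i)$, and put $C_i=M\setminus N^{2\delta/3}(z_i)$. If $F(x)$ lies in the $i$th ball, then $M\setminus N^\delta(F(x))\subset C_i$, and $\|y-F(x)\|>\delta/3$ for all $y\in C_i$. So $\rho(x,\cdot)$ is bounded below on $C_i$ by a positive constant depending only on $\delta$. Applying (3) to the sets $C_i$ gives (7).

**Lemma 4.1.** *The quantity $1-\lambda_\varepsilon$ is exponentially small. The set $Z$ is a compact subset of $M_1$, and every closed set disjoint from $Z$ is negligible.*

*Proof.* By Lemma 3.3, $A$ is an attractor. It therefore has an open neighborhood $U\subset M_1$ with $\overline U$ compact and $F^n(\overline U)\subset U$ for some $n\ge1$. Apply (6) with $D=\overline U$ and divide by $\mu_\varepsilon(U)>0$. With (7), this gives $c>0$ such that
$$1-\lambda_\varepsilon\le\beta_\delta(\varepsilon)\le e^{-c/\varepsilon}\qquad\text{for small }\varepsilon.\tag{8}$$

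Let $V_0$ be given by Hypothesis 2.4 for the constant $c/2$. By (5), (7) and (8), the open sets $V_0$ and $M\setminus L$ are negligible. Hence $Z\subset L\setminus V_0$. Finally, a closed set disjoint from $Z$ is covered by $M\setminus L$ and finitely many negligible open sets, because $L$ is compact. ∎

**Lemma 4.2.** *If $x\in Z$, $y\in M_1$ and $x\prec y$, then $y\in Z$. In particular, $F(Z)\subset Z$.*

*Proof.* Take any $x,y\in M_1$ and any $r>\rho(x,y)$. Choose a compact neighborhood $W\subset M_1$ of $x$ with $\sup_W\rho(\cdot,y)<r$. For every open ball $O\subset M_1$ about $y$, (1) and (2) give
$$\mu_\varepsilon(O)\ge\int_Wp^\varepsilon(z,O)\,\mu_\varepsilon(dz)\ge e^{-r/\varepsilon}\mu_\varepsilon(W)\qquad\text{for small }\varepsilon.$$
It follows that $I(y)\le I(x)+\rho(x,y)$. Chains of finite cost ending in $M_1$ lie in $M_1$, so summing along them gives
$$I(y)\le I(x)+B(x,y)\qquad(x,y\in M_1),\tag{9}$$
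which proves the lemma. ∎

The remaining step is the balance of mass. A nonrecurrent point sends its mass into a set from which almost nothing escapes, so it can have almost no mass to send.

**Lemma 4.3.** *$Z\subset\mathcal R$.*

*Proof.* Suppose $a\in Z\setminus\mathcal R$. Let $E$ be the union of $\{a\}$ and the classes $K_i$ that contain no $y$ with $a\prec y$. This set is compact. By Corollary 3.2(c), some $U=U_\eta(a)$ has closure disjoint from $E$. All other classes $K_i$ lie in $U$, so
$$a\notin\overline U\quad\text{and}\quad\mathcal R\cap\overline U\subset U.$$

The compact set $Z\cap\overline U\subset M_1$ contains $F(a)$ and is mapped into itself by $F$, by Lemma 4.2. So by Corollary 3.2(a), each point $z$ of the compact set
$$D_0=\{a\}\cup(Z\cap\overline U)$$
satisfies $\omega(z)\subset\mathcal R\cap\overline U\subset U$. By (4), $F^n(D_0)\subset U$ for some $n\ge1$. Choose a compact neighborhood $D$ of $D_0$ with $F^n(D)\subset U$.

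Inequality (6) gives $\mu_\varepsilon(D)\le\mu_\varepsilon(U)+n\beta_\delta(\varepsilon)$. Subtracting $\mu_\varepsilon(D\cap U)$ from both sides, we obtain
$$\mu_\varepsilon(D\setminus U)\le\mu_\varepsilon(U\setminus D)+n\beta_\delta(\varepsilon).$$
The set $U\setminus D$ lies in $\overline U\setminus\operatorname{int}D$, which is closed and disjoint from $Z$. By Lemma 4.1 and (7), the right-hand side is exponentially small. So $D\setminus U$ is a negligible neighborhood of $a$, contradicting $a\in Z$. ∎

*Proof of Theorem 2.5.* The classes $K_1,\dots,K_\ell$ are attractors by Lemma 3.3. Lemma 4.1 gives the bound on $\lambda_\varepsilon$, and Lemma 3.4(b) gives invariance.

Let $a\in Z$. By Lemma 4.3, $a$ lies in a basic class $K\subset M_1$. By Lemmas 4.2 and 4.3, every $y\in M_1$ with $a\prec y$ is recurrent. So $K$ is a quasiattractor by Lemma 3.3, and we conclude that $Z\subset\mathcal A$.

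By Lemma 4.1, $M\setminus O$ is negligible for every open $O\supset\mathcal A$. A limiting measure vanishes on every negligible open set, so its support lies in $Z\subset\mathcal A$. ∎

**Remark 4.4.** The set $A$ enters only in Lemma 4.1. It may be replaced by any attractor in $M_1$ whose neighborhoods are charged by every $\mu_\varepsilon$.

## 5. Maximal classes and an example

Maximality of a class $K\subset M_1$ could also be read in a weaker sense: $K$ leads to no other basic class, whether in $M_0$ or in $M_1$.

This agrees with our definition whenever every point leads to a recurrent point. Indeed, if $a\in K$ and $a\prec y\prec w$ with $w$ recurrent, then $w\in K$, and so $y\in K$. For the ap-cost this is always the case. By Birkhoff's recurrence theorem, the compact invariant set $\omega(y)$ contains a point $w\in\omega(w)$, and then $y\prec w\prec w$.

For the $\rho$-cost, Remark 4.4 covers the weaker reading whenever $A$ is an attractor, which is the property of $A$ that FS use. Some such condition is needed, because $\rho$ is not assumed continuous on $M_0\times M$.

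**Example 5.1.** Let $M$ be the closed unit disc in $\mathbb C$, let $M_0$ be the unit circle, and let $F(x)=e^{i\alpha}x(2-|x|)$ with $\alpha/\pi$ irrational. From $x\in M_0$, the chain moves to $F(x)$. From $x\in M_1$, it moves to the point of $M$ nearest to $F(x)+\sqrt\varepsilon\,\xi$, where $\xi$ is a standard planar Gaussian vector.

Hypotheses 2.3 and 2.4 hold with $\rho(x,y)=|y-F(x)|^2/2$ for $x\in M_1$, and with $\rho(x,y)=\infty$ for $x\in M_0$ and $y\ne F(x)$. The transition density on $M_1\times M_1$ extends to a positive continuous function on $M\times M$, so Jentzsch's theorem provides a QSD with positive density. No point of $M_0$ is recurrent, since the rotation has no periodic point. The map $r\mapsto r(2-r)$ is increasing and exceeds $r$ on $(0,1)$, so $\{0\}$ is the only basic class. It is therefore maximal in the weaker sense.

However, $|F(x)|\ge|x|$. Until absorption, each increment of $|X_n^\varepsilon|$ is thus at least $\sqrt\varepsilon\,\gamma_n$, where $\gamma_n$ is the component of the noise along $F(X_n^\varepsilon)$. The $\gamma_n$ are independent standard normal variables. For $n=\lceil1/\varepsilon\rceil$, it follows that
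$$\lambda_\varepsilon^n\le\mathbb P\bigl[\sqrt\varepsilon\,(\gamma_0+\dots+\gamma_{n-1})<1\bigr]\le\mathbb P[\gamma_0<1]<1.$$
So $1-\lambda_\varepsilon$ is not exponentially small, and the weaker reading alone does not suffice for Theorem 2.5.
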